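# The rational evaluation sequence: arbitrary fundamental groups and a cyclotomic vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For simply connected spaces, Lupton and Smith identified the rational homotopy sequence of an evaluation fibration with a long exact sequence of Lie derivations. We strengthen their theorem in two ways. First, we prove a natural version for every connected target and every finite connected source, with no nilpotence hypothesis. Second, we give explicit ranges in which the sequence breaks into short exact sequences. The main tool is that an even central element of weight $w$ in the homotopy Lie algebra forces the cyclotomic polynomial $\Phi_w$ to divide the weighted Euler polynomial. This proves the $2N$-conjecture on rational Gottlieb groups for simply connected compact Kähler manifolds, for formal spaces with evenly graded cohomology, and for coformal spaces. For all formal spaces it gives the bound $3N-3$.

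## 1. Known results and new results

Spaces are connected based CW complexes, and maps are based. Homology is rational, and $\pi_q^{\mathbb Q}=\pi_q\otimes\mathbb Q$. For $f\colon X\to Y$, consider the evaluation fibration
$$\operatorname{map}_*(X,Y)\longrightarrow \operatorname{map}(X,Y)\xrightarrow{\ \omega\ }Y, \tag{1}$$
with both mapping spaces based at $f$. For $q\ge2$, let $G_q^{\mathbb Q}(Y,X;f)\subseteq\pi_q^{\mathbb Q}(Y)$ be the image of $\omega_\#\otimes\mathbb Q$. The case $f=\mathrm{id}$ gives the rational Gottlieb group $G_q^{\mathbb Q}(Y)$.

### 1.1 Previous work

Suppose $X$ and $Y$ are simply connected of finite type, with $X$ finite. Lupton and Smith [LS1, Theorems 4.1, 4.4, 5.2] identify the rational homotopy sequence of (1), down to $\pi_2^{\mathbb Q}(Y)$, with
$$\cdots\to H_q(\mathcal L_Y)\xrightarrow{\operatorname{ad}}H_q(\operatorname{Der})\to H_q(\operatorname{Rel}(\operatorname{ad}))\to H_{q-1}(\mathcal L_Y)\to\cdots. \tag{2}$$
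Here $\mathcal L_Y$ is the Quillen model, $\operatorname{Der}=\operatorname{Der}(\mathcal L_X,\mathcal L_Y;\mathcal L_f)$, and $\operatorname{Rel}$ is the mapping cone. In particular, $G_q^{\mathbb Q}(Y,X;f)=\ker H_{q-1}(\operatorname{ad})$.

**Generality of the sequence.** Buijs–Félix–Murillo [BFM], Lazarev [La] and Berglund [Be] constructed full Lie or $L_\infty$ models of mapping spaces with nilpotent target. Félix–Fuentes–Murillo [FFM] extended (2) to complete Lie models.

For a non-nilpotent target, complete Lie models describe its $\mathbb Q$-completion, which can lose the groups in question. For example, the $\mathbb Q$-completion of $\mathbb{RP}^2$ is a point, whereas $G_3^{\mathbb Q}(\mathbb{RP}^2)=\mathbb Q$. For general targets one has Federer's spectral sequence [Fe].

**Degrees in which $\omega_\#$ is nonzero.** The sequence (2) gives no bound on these degrees. Let $Y$ be simply connected and finite, and let $N$ be the top degree of $H^*(Y)$. Félix and Halperin proved that $G^{\mathbb Q}_*(Y)$ is finite-dimensional and that
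$$G_q^{\mathbb Q}(Y)=0\quad\text{for even }q \tag{3}$$
([FH]; [FHT, Proposition 29.8]). The radical of the homotopy Lie algebra is also finite-dimensional [FHJLT].

The **$2N$-conjecture** [FHT, p. 518] asserts that $G_q^{\mathbb Q}(Y)=0$ for $q\ge 2N$. It holds for elliptic spaces [FrH]. Lupton and Smith proved it for Gottlieb elements whose Sullivan differential is a single monomial [LS2, Theorem 3]. I know of no earlier bound in terms of $N$ that covers all formal spaces, or all Kähler manifolds.

### 1.2 New results

In §2 we attach to any $Y$ a Quillen model $\mathcal L_Y$ of its universal cover, with an action of the chains on the full loop group of $Y$. We also define a derivation complex and an adjoint map. For simply connected spaces these agree with those of [LS1], up to quasi-isomorphism.

**Theorem A.** *Let $f\colon X\to Y$ be any map with $X$ finite.*

1. *The rational homotopy sequence of (1), down to $\pi_2^{\mathbb Q}(Y)$, is naturally isomorphic to (2). In particular, $G_q^{\mathbb Q}(Y,X;f)=\ker H_{q-1}(\operatorname{ad})$ for $q\geq 2$.*
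2. *Suppose $Y$ is a closed oriented $N$-manifold and $f$ is surjective on $\pi_1$ and on $H_N$. Then $G_q^{\mathbb Q}(Y,X;f)=G_q^{\mathbb Q}(Y)$ for all $q\ge2$.*

Now let $Y$ be simply connected and finite, with minimal Quillen model $\mathcal L=(\mathbb L(W),d)$. Put $L=H(\mathcal L)$, so that $L_{q-1}=\pi_q^{\mathbb Q}(Y)$.

An element $a\in L$ of even degree is *Engel* if $\operatorname{ad}a$ is locally nilpotent. Even elements of the centre or of the radical are Engel. Gottlieb elements are central.

A *positive weighting* is a second grading $W=\bigoplus_{j\ge1}W^{(j)}$ whose extension to $\mathcal L$ is preserved by $d$. For a bigraded vector space $M$ that is finite-dimensional in each weight, define $h_M$ as follows, and use it to define the weighted Euler polynomial $\chi$:
$$h_M(t)=\sum_{i,j}(-1)^i\dim M_i^{(j)}\,t^j,\qquad \chi(t)=1-h_W(t).$$

**Theorem B.** *Suppose $\mathcal L$ has a positive weighting and $L$ contains $r$ linearly independent Engel elements of weight $w$. Then*
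$$(1-t^w)^r\quad\text{divides}\quad \chi(t)\prod_{j<w}(1-t^j)^{\dim L^{(j)}_{\mathrm{odd}}}. \tag{4}$$
*In particular, $\Phi_w(t)^r$ divides $\chi(t)$.*

Let $b(t)=\sum b_jt^j$ be the Poincaré polynomial of $Y$, of degree $N\ge2$. Call $Y$ *hard Lefschetz* if $N$ is even and there is $\kappa\in H^2(Y;\mathbb R)$ such that $\kappa^j\colon H^{N/2-j}\to H^{N/2+j}$ is an isomorphism for all $j$.

**Theorem C.** *Let $Y$ be a simply connected finite complex satisfying one row of this table.*

| Hypothesis on $Y$ | $\beta$ |
|---|---|
| formal | $3N-3$ |
| formal, with $H^{\mathrm{odd}}(Y)=0$ | $2N-1$ |
| formal and hard Lefschetz | $2N-1$ |
| formal and hard Lefschetz, with $H^{\mathrm{odd}}(Y)=0$ | $N+1$ |
| formal, and no root of unity is a zero of $b(t)$ | $1$ |
| coformal | $2N-1$ |

*Let $f\colon X\to Y$ be a map with $X$ finite and $\pi_1(X)$ arbitrary.*

1. *For odd $q>\beta$, the group $\pi_q^{\mathbb Q}(Y)$ contains no nonzero Engel element.*
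2. *If $f_\#\otimes\mathbb Q$ is surjective in all sufficiently large degrees, then $G_q^{\mathbb Q}(Y,X;f)=0$ for odd $q>\beta$.*
3. *Suppose $f=\mathrm{id}$, or $Y$ is a closed manifold and $f$ is surjective on $H_N$. Then $G_q^{\mathbb Q}(Y,X;f)=0$ for all $q>\beta$. In this range (2) breaks into short exact sequences*
$$0\to\pi_{q+1}^{\mathbb Q}(Y)\to H_q(\operatorname{Der})\to\pi_q^{\mathbb Q}(\operatorname{map}(X,Y),f)\to0.$$

Compact Kähler manifolds are formal [DGMS] and hard Lefschetz. Taking $f=\mathrm{id}$ gives the following.

**Corollary.** *The $2N$-conjecture holds for simply connected compact Kähler manifolds, for formal spaces with evenly graded cohomology, and for coformal spaces.*

## 2. Proof of Theorem A

### 2.1 The model

Represent spaces functorially by reduced simplicial sets. Write $C$ for the normalized chain complex of a simplicial vector space.

Let $G=GY$ be Kan's loop group, and let $G^0=\ker(G\to\pi_1Y)$. The simplicial group $G^0$ is connected and models $\Omega\widetilde Y$. It is free in each degree, since subgroups of free groups are free. Put
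$$\mathfrak g=\operatorname{Prim}\widehat{\mathbb Q}[G^0],\qquad \mathcal L_Y=C(\mathfrak g),\qquad \Lambda_Y=C(\mathbb Q[G]),$$
where the group algebra is completed degreewise at its augmentation ideal.

The whole group $G$ acts on $G^0$ by conjugation, and hence on $\mathfrak g$. So $\mathcal L_Y$ is a dg $\Lambda_Y$-module. The logarithm
$$\log\colon G^0\to\mathfrak g$$
is a based $G$-equivariant simplicial map.

Quillen proved that, for a connected degreewise free simplicial group, the map to the group-like elements of its completed group algebra rationalizes homotopy groups [Q, Part I, §3]. The logarithm identifies group-like elements with primitives. It therefore induces isomorphisms
$$\pi_k(G^0)\otimes\mathbb Q\cong\pi_k(\mathfrak g)=H_k(\mathcal L_Y),\qquad k\ge1. \tag{5}$$

Let $I_X$ be the augmentation ideal of $\Lambda_X$, and let $\Lambda_X$ act on $\mathcal L_Y$ through $f$. Define
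$$\operatorname{Der}=\operatorname{RHom}_{\Lambda_X}(I_X,\mathcal L_Y).$$
Restriction along $I_X\subset\Lambda_X$ defines $\operatorname{ad}\colon\mathcal L_Y\to\operatorname{Der}$. In general, (2) denotes the homology sequence of the cone of this map.

**Comparison with [LS1].** For simply connected spaces, use $1$-reduced simplicial sets. Then $G^0=G$, and $\mathcal L_Y$ is by definition Quillen's model $\lambda Y$. There are natural quasi-isomorphisms [Q, Part I, §§3–4]
$$\Lambda_Y\to C(\widehat{\mathbb Q}[G])\leftarrow U\lambda Y.$$
The conjugation action and the bracket action on $\lambda Y$ are both restrictions of the adjoint action of the middle algebra. So we may compute $\operatorname{Der}$ over the enveloping algebra of a free model $\mathbb L(V)$ of $X$.

The augmentation ideal of that algebra is the semifree module $T(V)\otimes V$. Module maps from it to $\mathcal L_Y$ are exactly the Lie derivations along $\mathcal L_f$. We thus recover the complex and the adjoint map of [LS1], up to sign conventions.

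### 2.2 Proof of A(1)

We rationalize an adjoint bundle fibrewise, an idea used for gauge groups by Crabb and Sutherland [CS].

**Step 1: section spaces.** Put $J=GX$. For a based $J$-space $T$, let $\Gamma(T)$ be the space of sections of the associated fibration over $X$ with fibre $T$. Evaluation at the base point gives a fibre sequence
$$\Gamma_*(T)\to\Gamma(T)\to T. \tag{6}$$

Take $T=G$, with $J$ acting by conjugation through $f$. The associated fibration is the pullback along $f$ of the free loop fibration of $Y$. A section of it is a loop at $f$ in $\operatorname{map}(X,Y)$. Thus (6) is naturally the looping of (1). Replacing $G$ by $G^0$ only discards path components.

**Step 2: rationalization.** We claim that $\log$ induces isomorphisms
$$\pi_k\Gamma(G^0)\otimes\mathbb Q\cong\pi_k\Gamma(\mathfrak g),\qquad k\ge1,$$
and likewise for $\Gamma_*$.

Up to homotopy, $X$ is a finite complex with one vertex. We induct on its cells. For a point, the claim is (5).

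Suppose $X=X'\cup e^m$ with $m\ge1$, and let $\Gamma'$ denote sections over $X'$. The restriction $\Gamma(T)\to\Gamma'(T)$ is a fibration with fibre $\Omega^mT$. It gives an exact sequence, natural in $T$:
$$\pi_{k+1}\Gamma'(T)\to\pi_{k+m}T\to\pi_k\Gamma(T)\to\pi_k\Gamma'(T)\to\pi_{k+m-1}T.$$
For $T=G^0$ and $T=\mathfrak g$ we have bundles of groups. So for every $k\ge1$ all five terms are abelian groups and all the maps are homomorphisms. The maps induced by $\log$ are also homomorphisms, because they are maps on homotopy groups of positive degree.

Tensoring with $\mathbb Q$ and applying (5) and the five lemma proves the claim. The argument for $\Gamma_*$ is identical.

**Step 3: the linear section space.** Let $EJ$ be the standard contractible free $J$-space. Then
$$\Gamma(\mathfrak g)\simeq\operatorname{Map}_J(EJ,\mathfrak g)=\operatorname{Map}_{\mathbb Q[J]}(\mathbb Q[EJ],\mathfrak g).$$
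The module $\mathbb Q[EJ]$ is a cofibrant replacement of $\mathbb Q$. Evaluation is restriction along $\mathbb Q[J]\to\mathbb Q[EJ]$.

Normalization is a Quillen equivalence from simplicial $\mathbb Q[J]$-modules to nonnegatively graded dg $\Lambda_X$-modules [SS, Theorem 1.1]. Hence the homotopy sequence of (6) for $T=\mathfrak g$ is obtained by applying $\operatorname{RHom}_{\Lambda_X}(-,\mathcal L_Y)$ to the cofibre sequence
$$\Lambda_X\to\mathbb Q\to\Sigma I_X$$
and taking homology. In particular,
$$\pi_k\Gamma_*(\mathfrak g)=H_{k+1}(\operatorname{Der}),\qquad \pi_k\Gamma(\mathfrak g)=H_k\operatorname{RHom}_{\Lambda_X}(\mathbb Q,\mathcal L_Y)=H_{k+1}(\operatorname{Rel}(\operatorname{ad})).$$
Setting $q=k+1$ gives (2). All the comparison maps are natural under precomposition in $X$ and postcomposition in $Y$. ∎

### 2.3 Proof of A(2)

This is a transfer argument; compare the shriek maps of [FT] in the simply connected case.

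Put $F=\Lambda_Y\otimes^{\mathbf L}_{\Lambda_X}\mathbb Q$. The augmentation $\varepsilon$ of $\Lambda_Y$ factors as
$$\Lambda_Y\xrightarrow{\ \iota\ }F\xrightarrow{\ p\ }\mathbb Q.$$
Apply $H_{q-1}\operatorname{RHom}_{\Lambda_Y}(-,\mathcal L_Y)$. By A(1), the image of $\iota^*$ is $G_q^{\mathbb Q}(Y,X;f)$, and the image of $\varepsilon^*$ is $G_q^{\mathbb Q}(Y)$.

Cap product with the fundamental class gives a natural isomorphism
$$H_k\operatorname{RHom}_{\Lambda_Y}(\mathbb Q,M)\cong H_{k+N}(\mathbb Q\otimes^{\mathbf L}_{\Lambda_Y}M)$$
for every dg module $M$. For $M$ with homology in one degree, this is Poincaré duality with local coefficients. The general case follows by truncation and the five lemma, since each side depends only on a bounded range of degrees of $M$.

Under this isomorphism with $k=0$, the map induced by $p$ becomes $f_*\colon H_N(X)\to H_N(Y)$, which is surjective. So there is a map $s\colon\mathbb Q\to F$ in the derived category with $ps=1$.

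Since $f$ is surjective on $\pi_1$, the map $H_0(p)$ is an isomorphism. Maps $\Lambda_Y\to F$ are classified by $H_0(F)$, so $ps\varepsilon=p\iota$ implies $s\varepsilon=\iota$. Thus each of $\iota$ and $\varepsilon$ factors through the other, and the two images agree. ∎

## 3. Proof of Theorem B

Roots of Poincaré polynomials have been used for elliptic spaces [FrH] and for centres of Koszul Lie algebras [Bl]. Here $L$ may have exponential growth and infinite global dimension. We pass to a finite-dimensional quotient, where the Hilbert–Serre theorem applies.

We use the Poincaré–Birkhoff–Witt theorem (PBW) and the natural isomorphism $H(U\mathcal L)\cong UH(\mathcal L)$ [FHT, §21].

**Step 1: a finite-dimensional quotient.** Represent the Engel elements $a_1,\dots,a_r$ by cycles $z_1,\dots,z_r\in\mathcal L^{(w)}$, and let $Z$ be their span. Since $Z$ injects into homology, there is a subcomplex $D$ with $\mathcal L^{(w)}=Z\oplus D$. Weights are positive, so $D\oplus\mathcal L^{(>w)}$ is a dg ideal. Put
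$$\mathcal K=\mathcal L/(D\oplus\mathcal L^{(>w)}),\qquad K=H(\mathcal K).$$
As a bigraded vector space, $K=L^{(<w)}\oplus Z$. It is finite-dimensional, and $Z$ is central in it because $Z$ has the maximal weight.

By PBW, the algebra $UK$ is left Noetherian and
$$h_{UK}(t)=\frac{O(t)}{(1-t^w)^rE(t)}, \tag{7}$$
where
$$O(t)=\prod_{j<w}(1-t^j)^{\dim L^{(j)}_{\mathrm{odd}}},\qquad E(t)=\prod_{j<w}(1-t^j)^{\dim L^{(j)}_{\mathrm{even}}}.$$

**Step 2: a finitely generated module.** Consider the bigraded left $UK$-module
$$M=H\big(U\mathcal K\otimes^{\mathbf L}_{U\mathcal L}\mathbb Q\big).$$
The augmentation ideal of $U\mathcal L=T(W)$ is $T(W)\otimes W$. The cone of its inclusion is a semifree resolution $T(W)\otimes(\mathbb Q\oplus sW)$ of $\mathbb Q$. Hence $M$ is the homology of
$$U\mathcal K\otimes(\mathbb Q\oplus sW),$$
with a weight-preserving differential.

Order a basis of $\mathbb Q\oplus sW$ by degree. This gives a finite filtration by dg submodules whose quotients are shifts of $U\mathcal K$. Since $UK$ is Noetherian, the associated long exact sequences show that $M$ is finitely generated.

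Taking Euler characteristics in each weight gives
$$h_M(t)=\chi(t)\,h_{UK}(t). \tag{8}$$

**Step 3: $Z$ acts nilpotently on $M$.** The module $M$ is also the homology of the bar construction $B(U\mathcal K,U\mathcal L,\mathbb Q)$. Filtering by bar length gives a first-quadrant spectral sequence of left $UK$-modules
$$\operatorname{Tor}^{UL}(UK,\mathbb Q)\Longrightarrow M.$$
The Tor term is the homology of the Chevalley–Eilenberg complex $UK\otimes\Lambda(sL)$, in which $L$ acts on $UK$ on the right.

By Cartan's formula, multiplication by $sa_i$ on this complex is a chain homotopy, up to sign, between two operators:

- right multiplication by $z_i$ on $UK$;
- the derivation of $\Lambda(sL)$ induced by $\operatorname{ad}a_i$.

Since $z_i$ is even and central, the first operator is the left action of $z_i$. The second is locally nilpotent, because $a_i$ is Engel. So $z_i$ acts locally nilpotently on the Tor term.

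Local nilpotence passes to subquotients and extensions, and every element of $M$ has finite bar filtration. Hence $z_i$ acts locally nilpotently on $M$. The $z_i$ are central and $M$ is finitely generated, so $Z^kM=0$ for some $k$.

**Step 4: comparison of denominators.** Each of the finitely many nonzero quotients $Z^iM/Z^{i+1}M$ is a finitely generated bigraded module over $U(K/Z)$. Filter such a quotient by applying the PBW filtration to a finite set of bihomogeneous generators.

The associated graded module is finitely generated over the free graded-commutative algebra on $K/Z$. It is therefore finitely generated over the polynomial ring on $(K/Z)_{\mathrm{even}}=L^{(<w)}_{\mathrm{even}}$. Apply the Hilbert–Serre theorem to its even and odd parts, and sum over $i$. We find that $E(t)h_M(t)$ is a polynomial.

By (7) and (8),
$$E(t)h_M(t)=\frac{\chi(t)O(t)}{(1-t^w)^r}.$$
This proves (4). No factor of $O(t)$ vanishes at a primitive $w$-th root of unity, so $\Phi_w^r$ divides $\chi$. ∎

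## 4. Proof of Theorem C

### 4.1 Zeros of Poincaré polynomials

**Lemma.** *Suppose $\Phi_m$ divides $b(t)$. Then:*

- *(a) $m\le2N$;*
- *(b) if $m$ is odd, then $2m\le3N$;*
- *(c) if $Y$ is hard Lefschetz, then $m\le N+2$.*

*Proof.* Put $\theta=2\pi/m$ and $\theta_j=(j-N/2)\theta$. The real part of $e^{-iN\theta/2}b(e^{i\theta})=0$ gives
$$\sum_j b_j\cos\theta_j=0. \tag{9}$$

(a) If $m>2N$, then $|\theta_j|<\pi/2$ for $0\le j\le N$. This contradicts (9).

(b) For odd $m$, the number $e^{2i\theta}$ is also a primitive $m$-th root of unity, so $\sum b_j\cos2\theta_j=0$. Subtracting this from (9) gives
$$\sum_j b_j(1+2\cos\theta_j)(1-\cos\theta_j)=0.$$
If $2m>3N$, then all $|\theta_j|<2\pi/3$. Every term is then nonnegative, and the term $j=0$ is positive. This is a contradiction.

(c) The Lefschetz decomposition gives
$$b(t)=\sum_{j\le N/2}p_j\,t^j(1+t^2+\dots+t^{N-2j}),\qquad p_j\ge0,\quad p_0=1.$$
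If $m>N+2$, then $(N/2+1)\theta<\pi$. Therefore
$$e^{-iN\theta/2}b(e^{i\theta})=\sum_{j\le N/2}p_j\,\frac{\sin\big((N/2-j+1)\theta\big)}{\sin\theta}>0,$$
which is a contradiction. ∎

### 4.2 Proof of C(1)

Let $q$ be odd, and let $a\in L_{q-1}$ be a nonzero Engel element. We must show that $q\le\beta$.

For any positive weighting, the nonzero component $a'$ of $a$ of highest weight is again Engel. Indeed, if $x$ is homogeneous in weight, then $(\operatorname{ad}a')^kx$ is the component of $(\operatorname{ad}a)^kx$ in the highest possible weight. So we may assume that $a$ has a single weight $w$.

**Formal spaces.** The minimal Quillen model is $\mathbb L(s^{-1}\widetilde H_*(Y))$, with quadratic differential given by the coproduct. Give $s^{-1}H_j(Y)$ weight $j$. This is a positive weighting, and
$$\chi(t)=b(-t).$$
By Theorem B, $\Phi_w$ divides $b(-t)$. If no root of unity is a zero of $b$, this is impossible, which proves the row $\beta=1$.

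Weight equals degree plus bracket length. So $a$ is represented in bracket length $\ell=w-q+1\ge1$, and in particular $q\le w$.

The negative of a primitive $w$-th root of unity has order
$$m=\begin{cases}2w,& w\text{ odd},\\ w,& w\equiv0\pmod 4,\\ w/2,& w\equiv2\pmod4.\end{cases}$$
Thus $\Phi_m$ divides $b$. There are three cases.

- *Case $w\not\equiv2\pmod4$.* Part (a) of the lemma gives $q\le w\le m\le2N$. Since $q$ is odd, $q\le2N-1$.
- *Case $w\equiv2\pmod4$ and $\ell=2$.* Generators have weight at most $N$, so $w\le2N$. Hence $q=w-1\le2N-1$.
- *Case $w\equiv2\pmod4$ and $\ell\ne2$.* Here $\ell$ is even, so $\ell\geq4$ and $q\le w-3=2m-3$, with $m$ odd. Part (b) gives $q\le3N-3$. If $Y$ is hard Lefschetz, then $N$ is even, so part (c) gives $m\le N+1$ and hence $q\le2N-1$.

Since $2N-1\le3N-3$, this proves the rows for formal spaces and for formal hard Lefschetz spaces.

Suppose next that $H^{\mathrm{odd}}(Y)=0$. Then $b(-t)=b(t)$, so $\Phi_w$ itself divides $b$. Part (a) gives $q\le w\le2N$. If $Y$ is also hard Lefschetz, part (c) gives $q\le w\le N+2$. Since $q$ is odd and $N$ is even, we obtain $q\le2N-1$ and $q\le N+1$, respectively.

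**Coformal spaces.** Now $\mathcal L$ is the minimal model of $(L,0)$. Give $L_i$ weight $i$, and construct the minimal model compatibly with weights. Then $sW$ is the reduced homology of the Chevalley–Eilenberg complex $\Lambda(sL)$.

A word of length $k\ge1$ and weight $j$ in $\Lambda(sL)$ has degree $j+k$. Since $sW\cong\widetilde H_*(Y)$ lies in degrees at most $N$, the weights of $W$ lie between $1$ and $N-1$. So $\chi$ has degree at most $N-1$, and $\chi(0)=1$.

The weight $w=q-1$ is even. Odd elements of $L$ have odd weight, so the product over $j<w$ in (4) does not vanish at any root of unity of even order. By Theorem B, $\chi$ vanishes at every $w$-th root of unity of even order.

The roots of odd order form a proper subgroup of the group of $w$-th roots of unity. Hence $\chi$ has at least $w/2$ zeros. It follows that $w/2\le N-1$, that is, $q\le2N-1$. ∎

### 4.3 Proof of C(2) and C(3)

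An element $a\in G_q^{\mathbb Q}(Y,X;f)$ has zero Whitehead product with the image of $f_\#$. Under the hypothesis of C(2), $\operatorname{ad}a$ therefore vanishes on $L$ in all large degrees. Since $\operatorname{ad}a$ raises degree, it is nilpotent. For odd $q$ the element $a$ is thus Engel, and C(1) gives C(2).

For $f=\mathrm{id}$, combining C(2) with (3) gives $G_q^{\mathbb Q}(Y)=0$ for all $q>\beta$. Theorem A(2) extends this to the other maps in C(3). The short exact sequences then follow from Theorem A(1). ∎

## 5. Sharpness and remaining cases

**The bounds.** For even $N$ we have $G_{2N-1}^{\mathbb Q}(S^N)\ne0$ and $G_{N+1}^{\mathbb Q}(\mathbb{CP}^{N/2})\ne0$. So the coformal row and both evenly graded rows of Theorem C are sharp for every even $N$.

**The hypothesis on $f$.** Some hypothesis on $f$ is needed in Theorem C. For a constant map, $G_q^{\mathbb Q}(Y,X;f)=\pi_q^{\mathbb Q}(Y)$.

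**Finiteness of $X$.** In Theorem A, finiteness cannot be weakened to finite type. The wedge $X=\bigvee_p(S^{2p-1}\cup_pe^{2p})$ over all primes has finite type and trivial minimal Quillen model. However, $\pi_2\operatorname{map}_*(X,BU)=\prod_p\mathbb Z/p$ is not a torsion group.

**What is not proved.** We do not prove the $2N$-conjecture in general, since Theorem B requires a positive weighting. For arbitrary formal spaces we obtain $3N-3$ rather than $2N-1$. By §4.2, the Poincaré polynomial of a formal counterexample would have to be divisible by $\Phi_m$ for some odd $m$ with $N+2\le m\le3N/2$.
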